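\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newcommand{\bT}{\mathbf{Tab}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\ovl}[4]{\begin{tikzpicture}[scale=1.15]
\foreach \x in {1,...,#1}{\coordinate (p\x) at ({90-(\x-.5)*360/#1}:1);
\node at ({90-(\x-.5)*360/#1}:1.2) {\tiny\x};}
\fill[gray!40,even odd rule] #2;
\draw[gray] (0,0) circle (1);
\foreach \x/\y in {#3}{\draw[thick] (p\x)--(p\y);}
\foreach \x/\y in {#4}{\draw[thick,dashed] (p\x)--(p\y);}
\end{tikzpicture}}

\begin{document}

\title[Intersections of arbitrary codimension]{Link patterns and intersections of arbitrary codimension in Springer fibers of nilpotent order 2}
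\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_S,\F_T$ be components of the Springer fiber over a matrix of square zero. Melnikov determined, in terms of meanders, when $\F_S\cap\F_T$ has codimension 1. We treat all pairs $S,T$. We give closed formulas for the codimension of $\F_S\cap\F_T$ and for the number of its components of maximal dimension. We parameterize all its components by planar diagrams and determine when it is equidimensional.

We also show that the codimension is given by the degree of the corresponding entry of the inverse Temperley--Lieb Gram matrix, and we compute the leading coefficient of this entry.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{1.1}
Let $x$ be a complex $n\times n$ matrix of rank $k\geq1$ with $x^2=0$, and let $\F_x$ be the variety of complete flags stable under $x$. Its irreducible components $\F_T$ are indexed by the set $\bT_{(n-k,k)^*}$ of standard tableaux with columns of lengths $n-k$ and $k$.

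Let $\bS_n^2(k)$ be the set of involutions of $\{1,\ldots,n\}$ with $k$ two-cycles. We view them as link patterns, that is, as $n$ points on a line with $k$ arcs. A tableau $T$ is encoded by the pattern $\sigma_T$ which has no crossings, has no fixed points under arcs, and whose right end points form the second column of $T$.

Drawing $\sigma_S$ above the line and $\sigma_T$ below it gives the meander $M_{S,T}$. Its closed parts are called loops. It is called even if each of its connected parts has an even number of arcs. The Gram matrix of the corresponding standard module of the Temperley--Lieb algebra \cite{W} is
$$G(S,T)=\begin{cases}\delta^r&\text{if $M_{S,T}$ is even and has $r$ loops,}\\0&\text{otherwise.}\end{cases}$$

\subsection{}\label{1.2}
Let us recall what is known. For the transposed, two-row, tableaux Fung \cite{F} showed that $\F_{S^t}\cap\F_{T^t}$ is empty if $G(S,T)=0$, and is otherwise irreducible of codimension $k-r$.

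In the two-column case Melnikov \cite[Theorem 5.3]{M} proved that $\F_S\cap\F_T$ has codimension 1 exactly when $M_{S,T}$ is even with $k-1$ loops, and that it is then irreducible; see also \cite{MP2,Fr}. She showed in \cite[5.5]{M} that Fung's formula fails in higher codimension, and suggested that $k-r$ is still a lower bound for even meanders. Melnikov and Pagnon \cite{MP1} proved that $\F_S\cap\F_T$ is never empty, gave a test for its irreducibility by rank matrices, and found intersections which are not equidimensional. The geometry of a single component has since been studied in detail \cite{FM,PS,Cu}. To our knowledge there has been neither a formula for $\dim(\F_S\cap\F_T)$ nor a criterion for equidimensionality.

\subsection{}\label{1.3}
Our answers come from drawing the two patterns on the \emph{same} side of the line. Put $N:=n-k$. For $\sigma\in\bS_n^2(k)$ let $\ov\sigma$ be the matching of $1,\ldots,2N$ obtained by joining $n+t$ to the $t$-th largest fixed point of $\sigma$, for $1\leq t\leq n-2k$. All matchings in this paper are perfect. We write simply $S,T$ for the noncrossing matchings $\ov\sigma_S,\ov\sigma_T$.

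Place the points $1,\ldots,2N$ on the boundary of a disc. The open boundary arc between $g$ and $g+1$, taken modulo $2N$, is the {\bf gap} $g$. The straight chords of $S$ cut the disc into $N+1$ {\bf faces}. They are the vertices of a tree $\Tr_S$ whose edges are the chords. All gaps in a face have the same parity, called the parity of the face. Let $d_S(g,h)$ be the number of chords of $S$ separating the gaps $g$ and $h$.

Now draw $S$ and $T$ together. A {\bf cell} is a nonempty intersection $A\cap B$ of a face $A$ of $S$ and a face $B$ of $T$. It is {\bf white} if $A,B$ have the same parity and {\bf black} otherwise. Let $w(S,T)$ be the number of white cells. As we check in \ref{2.3}, a black cell $F$ is a polygon with $2m_F\geq4$ sides, and
$$\Phi(S,T):=\sum_{F\ \mathrm{black}}(m_F-1)=w(S,T)-N-1 .$$
Let $H$ be the graph on the white cells in which $A\cap B$ and $A'\cap B'$ are adjacent when $A,A'$ are adjacent in $\Tr_S$ and $B,B'$ are adjacent in $\Tr_T$. Consider two conditions.
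\begin{itemize}
\item[(E1)] For any gaps $g,h$, the cells containing them are at distance $\max(d_S(g,h),d_T(g,h))$ in $H$.
\item[(E2)] No two distinct black cells, both having more than four sides, are separated by equally many chords of $S$ and of $T$.
\end{itemize}

\subsection{}\label{1.4}
The main result is the following. The taut diagrams in (iii) are defined in \ref{3.2}. They are systems of curves which become $S$ when all their crossings are smoothed one way and $T$ when all are smoothed the other way, subject to a local condition.

\begin{thm}
Let $S,T\in\bT_{(n-k,k)^*}$.
\begin{itemize}
\item[(i)] $\codim_{\F_T}(\F_S\cap\F_T)=\Phi(S,T)$.
\item[(ii)] The number of components of $\F_S\cap\F_T$ of maximal dimension is
$$\prod_{F\ \mathrm{black}}\frac1{2m_F-1}\binom{3m_F-3}{m_F-1}.$$
\item[(iii)] The components of $\F_S\cap\F_T$, of all dimensions, are in bijection with the taut $(S,T)$-diagrams. The codimension of a component is the number of crossings of its diagram.
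\item[(iv)] $\F_S\cap\F_T$ is equidimensional if and only if {\rm(E1)} and {\rm(E2)} hold. It is irreducible if and only if {\rm(E1)} holds and all black cells are quadrilaterals.
\end{itemize}
\end{thm}

\begin{ex}
In the pictures $S$ is solid and $T$ is dashed.
\begin{center}
\begin{tabular}{cccc}
\ovl{6}{(p1)--(p2)--(p3)--(p4)--(p5)--(p6)--cycle}{1/2,3/4,5/6}{2/3,4/5,1/6}&
\ovl{8}{(p1)--(p4)--(p5)--(p8)--cycle (p2)--(p3)--(p6)--(p7)--cycle}{1/4,2/3,5/8,6/7}{3/6,4/5,2/7,1/8}&
\ovl{8}{(p1)--(p2)--(p3)--(p8)--cycle (p4)--(p5)--(p6)--(p7)--cycle}{1/2,3/8,4/5,6/7}{2/3,1/8,5/6,4/7}&
\ovl{10}{(p1)--(p2)--(p3)--(p4)--(p5)--(p10)--(p9)--(p8)--(p7)--(p6)--cycle}{1/2,3/4,5/10,6/7,8/9}{2/3,4/5,1/6,7/8,9/10}\\
(a)&(b)&(c)&(d)
\end{tabular}
\end{center}
In (a) there are three components, all of codimension 2. Picture (b) is the example of \cite[5.5]{M}, which is irreducible of codimension 4. Picture (c) is the non-equidimensional example of \cite[5.2]{M}. Here $\Phi=2$, and (E1) fails for the gaps 1 and 5. In (d) only (E2) fails. There are nine components of codimension 4, and $(1,5)(6,10)(2,9)(3,8)(4,7)$ gives a component of codimension 6.
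\end{ex}

In \ref{4.4} we deduce the inequality suggested by Melnikov and find all cases of equality. In \ref{4.5} we find the largest codimension that occurs for given $n$ and $k$.

\subsection{}\label{1.5}
Fung's formula says that $\deg G(S,T)=k-\codim(\F_{S^t}\cap\F_{T^t})$. It does have a two-column counterpart in every codimension, once $G$ is replaced by its inverse. Let $\Cat_j=\frac1{j+1}\binom{2j}{j}$ and put $\mu(S,T):=\prod_{F\ \mathrm{black}}\Cat_{m_F-1}$.

\begin{thm}
As $\delta\to\infty$ one has
$$G^{-1}(S,T)=(-1)^{\Phi(S,T)}\,\delta^{-k-\Phi(S,T)}\bigl(\mu(S,T)+O(\delta^{-2})\bigr).$$
In particular $\deg G^{-1}(S,T)=-k-\codim_{\F_T}(\F_S\cap\F_T)$.
\end{thm}

For $n=2k$ the matrix $G^{-1}$ is the Weingarten matrix of the free orthogonal quantum group. Its leading term was found for certain pairs by Curran and Speicher \cite{CS}. Brannan and Collins \cite{BC} expressed it for all pairs through the length and the number of shortest paths in an auxiliary graph. The theorem evaluates these two quantities in closed form.

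\subsection{}\label{1.6}
The only geometric input is the description of Borel orbits quoted in \ref{2.1}. On matchings their closure order is the opposite of the uncrossing order \cite{L}. Measuring distances by a system of curves and area by its crossings is the point of view of Cossarini \cite{Co}. Tautness is a version for tangles of the adequacy of Lickorish and Thistlethwaite \cite{LT}. The recursion in \ref{6.1} is of the kind used in \cite{BC}. The components of non-maximal dimension are classified here, but we give no closed formula for their number.

Section 2 contains preliminaries. Part (iii) of Theorem \ref{1.4} is proved in Section 3, parts (i) and (ii) in Section 4, and part (iv) in Section 5. Theorem \ref{1.5} is proved in Section 6. An index of notation follows the last section.

\section{Link patterns in a disc}

\subsection{}\label{2.1}
For $\sigma\in\bS_n^2(k)$ let $R_\sigma(i,j)$ be the number of arcs contained in $[i,j]$. Write $\sigma\preceq\tau$ if $R_\sigma(i,j)\leq R_\tau(i,j)$ for all $i,j$. Let $c(\sigma)$ be the number of pairs of crossing arcs, and $f(\sigma)$ the number of pairs consisting of an arc and a fixed point under it. We use the following known facts. The first combines \cite[2.4, 3.1, 5.1]{M} with \cite[Proposition 2.1]{MP1}. The second is \cite[3.5--3.7]{M}.

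\begin{thm}
{\rm(i)} The components of $\F_S\cap\F_T$ are in bijection with the maximal elements of $\{\sigma\in\bS_n^2(k)\mid\sigma\preceq\sigma_S,\sigma_T\}$. The component attached to $\sigma$ has codimension $c(\sigma)+f(\sigma)$ in $\F_T$.

{\rm(ii)} If $\sigma\prec\tau$ is a covering relation between matchings, then $\tau$ is obtained from $\sigma$ by replacing two crossing arcs by two noncrossing arcs with the same four end points.
\end{thm}

\subsection{}\label{2.2}
We first remove the fixed points.

\begin{lem}
The map $\sigma\mapsto\ov\sigma$ is a bijection from the maximal elements in Theorem \ref{2.1}(i) onto the maximal matchings $\rho\preceq S,T$. Moreover $c(\ov\sigma)=c(\sigma)+f(\sigma)$.
\end{lem}
\begin{proof}
The last equality is clear. Let $i\leq n$, and let $e$ be the number of fixed points of $\sigma$ in $[i,n]$. Exactly $k-R_\sigma(1,i-1)-R_\sigma(i,n)$ arcs have just one end in $[i,n]$. Therefore
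$$R_{\ov\sigma}(i,n+t)=R_\sigma(i,n)+\min(t,e)=\min\bigl(R_\sigma(i,n)+t,\ n-i+1-k+R_\sigma(1,i-1)\bigr).$$
This is monotone in $R_\sigma$, so $\sigma\preceq\tau$ if and only if $\ov\sigma\preceq\ov\tau$.

A matching $\rho\preceq S,T$ has no arc inside $[n+1,2N]$. So its arcs inside $[1,n]$ form some $\sigma\in\bS_n^2(k)$, and $\sigma\preceq\sigma_S,\sigma_T$. Clearly $R_\rho(i,n+t)\leq R_\sigma(i,n)+\min(t,e)$. Hence $\rho\preceq\ov\sigma\preceq S,T$, and the lemma follows.
\end{proof}

For any matching $\sigma$ let $d_\sigma(g,h)$ be the number of its chords separating the gaps $g,h$. For $g<h$ it equals $h-g-2R_\sigma(g+1,h)$. Thus
$$\sigma\preceq\tau\quad\Longleftrightarrow\quad d_\sigma\geq d_\tau .$$

\subsection{}\label{2.3}
For a set $X$ of gaps let $Y(X)$ be the smallest subtree of $\Tr_T$ containing every face that has a gap in $X$. We apply this to a face $A$ of $S$ by identifying $A$ with its set of gaps. A point lies \emph{behind} a chord of a face if that chord separates it from the face.

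\begin{lem}
Let $A$ be a face of $S$ and $B$ a face of $T$.
\begin{itemize}
\item[(i)] If $B\notin Y(A)$ then $A$ lies behind a chord of $B$. If $B\in Y(A)$ then $A\cap B\neq\emptyset$, and this remains true when $S$ and $T$ are each drawn by arbitrary disjoint curves.
\item[(ii)] A black cell $A\cap B$ has $2m\geq4$ sides, lying alternately on $S$ and $T$, where $m$ is the degree of $B$ in $Y(A)$. Its sides on $T$ correspond to the faces adjacent to $B$ which meet $A$.
\item[(iii)] $\sum_F(m_F-1)=w(S,T)-N-1$.
\end{itemize}
\end{lem}
\begin{proof}
(i) If $B\notin Y(A)$, all gaps of $A$ lie behind one chord of $B$. So does $A$, since its closure is the closed convex hull of these gaps. If $B\in Y(A)$, then either $B$ contains a gap of $A$, or $A$ has gaps behind two different chords of $B$. In the second case a path in $A$ joining these gaps meets $B$.

(ii) A black cell contains no gap, so $B$ has degree at least 2 in $Y(A)$. No chord crosses a common chord of $S$ and $T$, so the cells along a common chord contain gaps and are white. Hence the sides of a black cell alternate. Those on $T$ come from the chords of $B$ which pass through $A$, that is, from the edges of $Y(A)$ at $B$.

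(iii) Suppose $A$ contains $u$ white and $v$ black cells. The tree $Y(A)$ has $u+v-1$ edges, each with exactly one black end. So $\sum_{F\subset A}(m_F-1)=u-1$. Now sum over the $N+1$ faces $A$.
\end{proof}

Here and below, statements about $S$ and $T$ also hold with their roles exchanged.

\section{Components of an intersection in terms of taut diagrams}

\subsection{}\label{3.1}
A {\bf diagram} $\Gamma$ is a finite system of curves in the disc, called strands, whose only singularities are transversal double points in the interior. There are $N$ strands joining the $2N$ points in pairs, and all other strands are closed. Diagrams are considered up to isotopy.

The crossings divide $\Gamma$ into edges. The components of its complement are its {\bf regions}. A region is {\bf inner} if it contains no gap. Two regions are neighbors if they share an edge. The checkerboard coloring gives each region a parity, which agrees with the parity of its gaps. Let $d_\Gamma$ be the distance in the graph of neighboring regions, and write $d_\Gamma(g,h)$ for the distance between the regions containing $g$ and $h$.

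If the strands join the points according to $\sigma$, then $d_\Gamma\geq d_\sigma$. If they are straight chords, then $d_\Gamma=d_\sigma$, as one sees by following a generic segment between two gaps.

A crossing has four corners. Smoothing it joins one of the two pairs of opposite corners. A {\bf state} is a choice of smoothing at every crossing. After its closed curves are erased, a state \emph{gives} a noncrossing matching. An {\bf $S$-labelling} is a map $\varphi$ from regions to faces of $S$ which sends neighbors to adjacent faces, and sends the region containing a gap to the face containing that gap.

\begin{lem}
{\rm(i)} The following are equivalent: some state gives $S$; $d_\Gamma\geq d_S$ on gaps; $\Gamma$ has an $S$-labelling.

{\rm(ii)} A state gives $S$ if and only if some $S$-labelling takes equal values on each pair of corners joined by the state.
\end{lem}
\begin{proof}
Smoothing and erasing curves do not increase distances. So if a state gives $S$, then $d_\Gamma\geq d_S$.

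Suppose $d_\Gamma\geq d_S$. Then $\varphi$ is well defined on the regions containing gaps, preserves parity, and does not increase distances. We extend it one region $v$ at a time, keeping these properties. For each region $u$ already labelled, take the ball in $\Tr_S$ of radius $d_\Gamma(u,v)$ about $\varphi(u)$. These balls meet pairwise. By the Helly property of subtrees they have a common vertex. If it has the parity of $v$, take it as $\varphi(v)$. Otherwise its distance from each $\varphi(u)$ is at most $d_\Gamma(u,v)-1$, and we take any vertex adjacent to it. In the end neighbors have labels of opposite parity at distance at most 1. So $\varphi$ is an $S$-labelling.

Suppose $\varphi$ is an $S$-labelling. The four labels at a crossing form a closed walk in a tree, so two opposite ones are equal. Take any state which joins only corners with equal labels, and let it give $S'$. Closed curves do not separate gaps, so two gaps in one face of $S'$ lie in one face of $S$. Both matchings have $N+1$ faces, hence $S'=S$.

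This proves (i) and one half of (ii). For the other half apply (i) to the smoothed diagram.
\end{proof}

\subsection{}\label{3.2}
An {\bf $(S,T)$-diagram} is a diagram with two states which are opposite at every crossing and give $S$ and $T$ respectively. We call them the $S$-state and the $T$-state. The corners they join are called $S$-corners and $T$-corners. The diagram is {\bf taut} if every inner region has at least two $S$-corners and at least two $T$-corners.

\begin{lem}
Let $\Gamma$ be a taut $(S,T)$-diagram.
\begin{itemize}
\item[(i)] $\Gamma$ is isotopic to the straight drawing of a matching $\sigma_\Gamma$ which has no three pairwise crossing chords. In particular $d_\Gamma=d_{\sigma_\Gamma}$, there are $N+1+c(\sigma_\Gamma)$ regions, and two regions share at most one edge.
\item[(ii)] The $S$-state has no closed curves. So each region lies in a face of $S$, called its $S$-label.
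\item[(iii)] The $S$-corners and the gaps of a region divide its boundary into parts, called its $S$-sectors. Two edges of the region lead to neighbors with the same $S$-label if and only if they lie in the same $S$-sector.
\item[(iv)] The two $T$-corners of a crossing have different $S$-labels, and the $S$-state is the only state giving $S$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Take a simple closed curve made of edges of $\Gamma$. Let $n_j$ be the number of crossings on it which have exactly $j$ corners inside it. Euler's formula gives
$$\sum_{v\ \mathrm{inside}}\bigl(4\chi(v)-\#\{\text{corners of }v\}\bigr)=4-n_1+n_3 .$$
Every term on the left is at most 0. So $n_1\geq4$, and the curve turns at four or more crossings. This excludes closed strands, self-crossings, two strands crossing twice, and three strands crossing pairwise. The strands crossing a given strand are thus disjoint, and their order along it is determined by their end points. Hence $\Gamma$ is isotopic to the straight drawing.

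(ii) Let $\Lambda$ be the plane graph with a vertex in each region and an edge through the two $S$-corners of each crossing. Inner regions have degree at least 2. So a component of $\Lambda$ consisting of inner regions contains a cycle.

Suppose $\Lambda$ has a cycle, and choose one enclosing the fewest crossings. It runs through regions of one parity. At a crossing on the cycle, one $T$-corner lies inside it and has the other parity. The whole component of $\Lambda$ containing that corner is enclosed by the cycle, so it consists of inner regions. It therefore contains a cycle enclosing fewer crossings, a contradiction.

So $\Lambda$ is a forest, and every path in it can be continued to a region with a gap. A closed curve of the $S$-state would enclose a component of $\Lambda$, which is impossible.

(iii) The two edges of a region $v$ at a $T$-corner lead to the two $S$-corners of that crossing, which have the same $S$-label. So the label is constant along a sector. Let $A$ be the $S$-label of $v$. From each $S$-corner or gap of $v$ we can follow $\Lambda$ inside $A$ to the boundary of the disc, and these paths are disjoint outside $v$. They separate the sectors from one another. So different sectors lie on different chords of $A$ and lead to different faces.

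(iv) A region with an $S$-corner has another $S$-corner or a gap. So its two edges at that corner lie in different $S$-sectors, and (iii) gives the first claim.

By (iii), every inner region has neighbors with at least two different $S$-labels. Since $\Tr_S$ is a finite tree, we obtain:
\begin{itemize}
\item[$(*)$] any step from a region to a neighbor can be continued to a walk which ends at a region with a gap and whose $S$-labels follow a geodesic of $\Tr_S$.
\end{itemize}
Use $(*)$ in two directions with different labels. It shows that every inner region lies on a walk of length $d_S(g,h)$ between some gaps $g,h$. Any $S$-labelling must send this walk to the geodesic. So the $S$-labelling is unique. The second claim now follows from the first and Lemma \ref{3.1}(ii).
\end{proof}

The {\bf label} of a region is the pair $(A,B)$ formed by its $S$-label and its $T$-label. Both faces have the parity of the region.

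\subsection{}\label{3.3}
Taut diagrams are produced by the following reduction.

\begin{lem}
If $\Gamma$ has a state giving $S$ and a state giving $T$, then there is a taut $(S,T)$-diagram $\Gamma'$ with $d_{\Gamma'}\leq d_\Gamma$ on gaps.
\end{lem}
\begin{proof}
If a state giving $S$ and a state giving $T$ agree at a crossing, smooth that crossing in this way. If a connected part of the diagram does not reach the boundary, erase it. Both operations preserve the hypothesis and do not increase distances. Repeat them as long as possible. We reach an $(S,T)$-diagram $\Gamma'$ whose regions are discs and in which each of $S,T$ is given by only one state.

Take an $S$-labelling as in Lemma \ref{3.1}(ii). Suppose an inner region $v$ has at most one $S$-corner. Going around $v$, we see that all its neighbors have the same label. If $v$ has an $S$-corner, the two $T$-corners of that crossing have equal labels. If $v$ has none, choose a corner of $v$ and relabel $v$ by the label of the opposite corner. The result is again an $S$-labelling with equal values on each pair of $S$-corners.

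In both cases Lemma \ref{3.1}(ii) shows that the $S$-state can be changed at one crossing and still give $S$. This is a contradiction. The same argument applies to $T$, so $\Gamma'$ is taut.
\end{proof}

\subsection{}\label{3.4}
By \ref{2.1} and \ref{2.2}, Theorem \ref{1.4}(iii) amounts to the following.

\begin{thm}
The map $\Gamma\mapsto\sigma_\Gamma$ is a bijection from the taut $(S,T)$-diagrams onto the maximal matchings $\sigma\preceq S,T$.
\end{thm}
\begin{proof}
Let $\Gamma$ be taut. Then $d_{\sigma_\Gamma}=d_\Gamma\geq d_S,d_T$, so $\sigma_\Gamma\preceq S,T$. Suppose $\sigma_\Gamma$ is covered by some $\tau\preceq S,T$. By Theorem \ref{2.1}(ii), smoothing one crossing of $\Gamma$ yields a diagram $\Gamma_1$ whose strands join the points according to $\tau$. Then $d_{\Gamma_1}\geq d_\tau\geq d_S,d_T$. By Lemma \ref{3.1}, $\Gamma$ has states giving $S$ and $T$ which agree at that crossing. This contradicts Lemma \ref{3.2}(iv). So $\sigma_\Gamma$ is maximal.

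Let $\sigma\preceq S,T$ be maximal. Apply Lemmas \ref{3.1} and \ref{3.3} to a generic straight drawing of $\sigma$. We get a taut $\Gamma'$ with $\sigma\preceq\sigma_{\Gamma'}\preceq S,T$, so $\sigma=\sigma_{\Gamma'}$.

Finally, $\sigma_\Gamma$ determines the diagram by Lemma \ref{3.2}(i), and its two states by Lemma \ref{3.2}(iv).
\end{proof}

\section{The codimension and the components of maximal dimension}

\subsection{}\label{4.1}
An {\bf overlay} consists of a drawing of $S$ by disjoint curves and a drawing of $T$ by disjoint curves, such that a curve of $S$ and a curve of $T$ either coincide or are transversal. The picture of \ref{1.3} is the straight overlay.

The cells of an overlay are the components of its complement. They are discs. Each has a label $(A,B)$, recording the faces that contain it, and is white or black as in \ref{1.3}. Cells along a common curve contain gaps, and cells containing gaps are white. The sides of any cell without gaps lie alternately on $S$ and $T$.

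Suppose that no black cell is a bigon. In a black cell with $2m$ sides mark a point on each side. Dissect the $2m$-gon spanned by the marked points into $m-1$ quadrilaterals by noncrossing diagonals. The number of such dissections is the Fuss--Catalan number $\frac1{2m-1}\binom{3m-3}{m-1}$. Put a crossing in each quadrilateral. Draw an edge from it through each of the four sides of the quadrilateral, leading either to the next crossing or to a vertex of the black cell. Do this in every black cell, keep the common curves of $S$ and $T$, and erase the rest of the overlay. We call the resulting diagram a {\bf filling}.

The regions of a filling are the white cells, enlarged. A side shared by a white and a black cell contributes to the region one corner, and one more for each diagonal ending on that side. We declare these to be $S$-corners if the side lies on $T$, and $T$-corners if it lies on $S$. The two kinds alternate around each crossing.

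The first entries of the labels of the white cells form an $S$-labelling. In a black cell with label $(A,B)$ it takes the value $A$ on all $S$-corners. The same holds for $T$. By Lemma \ref{3.1}(ii) we get:

\begin{lem}
A filling is an $(S,T)$-diagram. It is taut provided that a diagonal ends on each side of each white bigon.
\end{lem}

\subsection{}\label{4.2}
This construction gives all taut diagrams. Call a region of a taut diagram {\bf split} if it is inner and its $S$-corners are consecutive along its boundary. Its $T$-corners are then consecutive as well.

\begin{lem}
Every taut $(S,T)$-diagram $\Gamma$ is a filling of an overlay without black bigons. The white bigons of this overlay are the split regions of $\Gamma$.
\end{lem}
\begin{proof}
Surround each crossing by a small square with vertices on its four edges. The $S$-state uses the two sides of the square lying in the $T$-corners, and the $T$-state uses the other two. Outside the squares both states run along the edges of $\Gamma$.

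Consider an edge between two squares. If the curve of $S$ leaves it on the same side at both ends, pull the two curves apart. This connects the two squares by a corridor. Otherwise contract the edge to a point, where the two curves cross. Contract also every edge between a square and a boundary point. An edge between two boundary points remains as a common curve.

By Lemma \ref{3.2}(ii) the result is an overlay. Its white cells are the regions of $\Gamma$, and its black cells are unions of squares and corridors. Since cells are discs, a black cell with $j$ squares has $j-1$ corridors and $2j+2\geq4$ sides. Taking a diagonal across each corridor recovers $\Gamma$ as a filling.

An edge of a region becomes a corridor exactly when it lies between two corners of the same kind. So the sides of an inner white cell correspond to the maximal runs of corners of one kind. This gives the last claim.
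\end{proof}

\subsection{}\label{4.3}
Parts (i) and (ii) of Theorem \ref{1.4} follow from \ref{3.4} and the next result.

\begin{thm}
A taut $(S,T)$-diagram has at least $\Phi(S,T)$ crossings, with equality if and only if it has no split region. The diagrams attaining equality are exactly the fillings of the straight overlay, and different dissections give different diagrams.
\end{thm}
\begin{proof}
Let $\Gamma$ be taut and consider its overlay from \ref{4.2}. By Lemma \ref{2.3}(i), the label of every white cell of the straight overlay is the label of some region of $\Gamma$. So $N+1+c(\sigma_\Gamma)\geq w(S,T)$, that is, $c(\sigma_\Gamma)\geq\Phi(S,T)$.

Suppose $v$ is a split region. Its two edges between corners of different kinds lie in one $S$-sector and also in one $T$-sector. So they lead to regions with the same label. These regions are distinct by Lemma \ref{3.2}(i). A label is repeated, and the inequality is strict.

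Suppose there is no split region, so that no cell of the overlay is a bigon. We use the usual bigon argument. If a curve of $S$ and a different curve of $T$ had two common points, end points included, then parts of them would bound a disc. Any other curve entering this disc must leave it through the same side, and so cuts off a smaller such disc. A minimal such disc would therefore be a cell, which is impossible. So different curves meet at most once. The end points then determine which curves cross and in what order, and the overlay is isotopic to the straight one.

Conversely, the straight overlay has no bigons, so its fillings are taut by Lemma \ref{4.1}. They have $\sum_F(m_F-1)$ crossings. The labels of the four corners of a crossing determine its quadrilateral, so the diagram determines the dissections.
\end{proof}

\subsection{}\label{4.4}
We can now prove the inequality suggested in \cite[5.5]{M}. Let $w_0$ be the number of white cells of the straight overlay which contain no gap.

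\begin{cor}
If $M_{S,T}$ is even with $r$ loops, then $\codim_{\F_T}(\F_S\cap\F_T)\geq k-r+w_0$. The codimension equals the two-row value $k-r$ if and only if $w_0=0$.
\end{cor}
\begin{proof}
Following chords of $S$ and $T$ alternately, we obtain some number $L$ of closed curves. Each part of $M_{S,T}$ which is not a loop joins a fixed point of $\sigma_S$ to a fixed point of $\sigma_T$. Prolong it by an upward ray at the first point and a downward ray at the second. The resulting lines are disjoint, so they join the $t$-th fixed point of $\sigma_S$ to the $t$-th fixed point of $\sigma_T$. Each of them therefore closes up separately in the disc. Thus $L=r+n-2k$ and $N-L=k-r$.

Let $C\leq L$ be the number of connected parts of the union of all chords. A part containing $j$ boundary points increases the number of cells with gaps by $j-1$. So $w(S,T)-w_0=2N-C+1$, and
$$\Phi(S,T)=N-C+w_0\geq k-r+w_0 .$$

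It remains to show that $w_0=0$ implies $C=L$. Join two black cells when they share a crossing of chords. This graph is a forest, since a cycle would enclose a white cell. So removing a crossing disconnects the two ends of each chord through it. A closed curve passing through the crossing must then pass through it again. Hence both chords belong to one closed curve, and $C=L$.
\end{proof}

\subsection{}\label{4.5}
Lemma \ref{3.2}(i) also bounds the codimensions from above.

\begin{cor}
Every component of $\F_S\cap\F_T$ has codimension at most $\lfloor(n-k)^2/4\rfloor$ if $n\leq3k$, and at most $k(n-2k)$ if $n\geq3k$. For all $n,k$ this bound equals $\codim_{\F_T}(\F_S\cap\F_T)$ for some $S,T$.
\end{cor}
\begin{proof}
The stated bound is the maximum of $a(N-a)$ over integers $a\geq n-2k$. Let $\Gamma$ be taut, and take a largest set of pairwise disjoint chords of $\sigma_\Gamma$, of size $a$. By Lemma \ref{2.2} the chords at the added points are disjoint, so $a\geq n-2k$. Every crossing lies on one of the other $N-a$ chords. The chords crossing a given chord are disjoint, so there are at most $a$ of them. Hence $c(\sigma_\Gamma)\leq a(N-a)$.

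For sharpness take a grid of $a$ vertical and $N-a$ horizontal strands. Let $S$ be given by joining the north-east and south-west corners at every crossing, and $T$ by the opposite state. This diagram is taut and has no split region, so $\Phi(S,T)=a(N-a)$. The curves of both states are monotone staircases, so none joins two of the $a$ top points. Number the points so that $n+1,\ldots,2N$ are on the top. Then $S$ and $T$ come from tableaux in $\bT_{(n-k,k)^*}$.
\end{proof}

\section{Equidimensional and irreducible intersections}

\subsection{}\label{5.1}
In this section $A\cap B$ always refers to the straight overlay. We begin with the meaning of (E1) for diagrams.

\begin{lem}
Condition {\rm(E1)} holds if and only if $A\cap B\neq\emptyset$ for the label $(A,B)$ of every region of every taut $(S,T)$-diagram.
\end{lem}
\begin{proof}
Assume the condition on labels. Take gaps $g\neq h$ and put $\ell=\max(d_S(g,h),d_T(g,h))$. Their distance in $H$ is clearly at least $\ell$. Cut the disc along a segment from $g$ to $h$. The numbers $d_S(g,h)$ and $d_T(g,h)$ have the same parity. So we may deform $S$ and $T$ until both cross the segment at the same $\ell$ points.

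In each half of the disc we now have two noncrossing matchings of the same points. The matching in which all chords cross is below both of them in the order $\preceq$. So its drawing has states giving both. Glue the two drawings along the segment. We get a diagram which has states giving $S$ and $T$ and meets the segment $\ell$ times. By Lemma \ref{3.3} some taut diagram has a walk of length at most $\ell$ from $g$ to $h$. Its labels form a walk in $H$. This proves (E1).

Conversely, let a region $v$ of a taut diagram $\Gamma$ have a label $(A,B)$ with $A\cap B=\emptyset$. Then $v$ is inner. By Lemma \ref{2.3}(i), $B$ lies behind a chord $s$ of $A$, and $A$ lies behind a chord $t$ of $B$. Let $U$ be the open side of $s$ containing $A$, and $V$ the open side of $t$ containing $B$. The set $V$ is connected, misses $s$ and contains $B$. Hence $U\cap V=\emptyset$.

Apply $(*)$ of \ref{3.2} to a step from $v$ which does not change the $S$-label across $s$. We get a walk of some length $p$ from $v$ to a gap $g\subset U$, whose face is at distance $p$ from $A$ in $\Tr_S$. In the same way we get a walk of length $q$ from $v$ to a gap $h\subset V$, whose face is at distance $q$ from $B$ in $\Tr_T$. Thus
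$$\max(d_S(g,h),d_T(g,h))\leq d_\Gamma(g,h)\leq p+q .$$
On the other hand, a walk in $H$ from $g$ to $h$ can leave $U$ only from the face $A$, and can enter $V$ only at the face $B$. So its first $p+1$ cells lie in $U$ and its last $q+1$ cells lie in $V$. Its length is at least $p+q+1$, and (E1) fails.
\end{proof}

\subsection{}\label{5.2}
Next we show that split regions propagate through quadrilaterals.

\begin{prop}
If {\rm(E1)} and {\rm(E2)} hold, then $\F_S\cap\F_T$ is equidimensional.
\end{prop}
\begin{proof}
Let $\Gamma$ be taut. Say that a crossing has type $(A,B)$ if its $S$-corners have $S$-label $A$ and its $T$-corners have $T$-label $B$. By Lemma \ref{3.2}(iv) its four corners have four different labels, and by Lemma \ref{5.1} these are white cells. So by Lemma \ref{2.3}, $A\cap B$ is a black cell, and the four labels are among the cells across its sides.

By Theorem \ref{4.3} we must exclude a split region $v$. Denote its label by $(A_0,B_1)$. Its two edges between corners of different kinds lead to regions with a common label, which we denote by $(A_1,B_0)$. By Lemma \ref{3.2}(iii), the crossings at the $S$-corners of $v$ have type $(A_0,B_0)$, and those at its $T$-corners have type $(A_1,B_1)$.

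Suppose $A_0\cap B_0$ is a quadrilateral. The cells across its sides are
$$A_1\cap B_0,\qquad A_{-1}\cap B_0,\qquad A_0\cap B_1,\qquad A_0\cap B_{-1}$$
for some $A_{-1}\neq A_1$ and $B_{-1}\neq B_1$. Each $S$-sector of $v$ thus leads to $A_1$ or $A_{-1}$. By Lemma \ref{3.2}(iii), $v$ has exactly two $S$-corners, and the edge between them leads to a region $y$ with label $(A_{-1},B_0)$.

The ends of this edge are two consecutive $T$-corners of $y$. The other edges of $y$ at these corners lead to the regions opposite to $v$, and both of those have label $(A_0,B_{-1})$. By Lemma \ref{3.2}(iii) these two edges lie in one $T$-sector of $y$. So $y$ has no gap and no further $T$-corner. Thus $y$ is split, and it is in the same situation as $v$ with all indices lowered by 1.

Symmetrically, if $A_1\cap B_1$ is a quadrilateral, we find a split region with all indices raised by 1. The walks $(A_j)$ and $(B_j)$ built in this way do not backtrack, so the process stops in both directions. It stops at black cells $A_p\cap B_p$ and $A_q\cap B_q$ with more than four sides, where $p\leq0<q$. They are separated by $q-p$ chords of $S$ and by $q-p$ chords of $T$. This contradicts (E2).
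\end{proof}

\subsection{}\label{5.3}
We turn to the converse.

\begin{prop}
If $\F_S\cap\F_T$ is equidimensional, then {\rm(E1)} and {\rm(E2)} hold.
\end{prop}
\begin{proof}
By Theorem \ref{4.3} every taut diagram is a filling of the straight overlay. So (E1) holds by Lemma \ref{5.1}.

Suppose (E2) fails for black cells $A_0\cap B_0$ and $A_r\cap B_r$. Here $A_0,\ldots,A_r$ and $B_0,\ldots,B_r$ are geodesics, and we take $r\geq1$ minimal. We claim that $A_j\cap B_{j+1}\neq\emptyset$ for $0\leq j<r$.

Choose white cells $A_{-1}\cap B_0$ and $A_r\cap B_{r+1}$ across sides of the two black cells, with $A_{-1}\neq A_1$ and $B_{r+1}\neq B_{r-1}$. The sequence $(A_j,B_{j+1})$, $-1\leq j\leq r$, is geodesic in both entries. Suppose one of its two end cells contains no gap. That cell is a polygon with at least four alternating sides. So it has a vertex lying on neither of the two chords crossed in the adjacent step. Passing to the opposite cell at this vertex prolongs the sequence and keeps it geodesic in both entries.

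Continue until the two ends contain gaps $g$ and $h$. The sequence then has length $d_S(g,h)=d_T(g,h)$. By (E1) there is a walk of this length in $H$. Geodesics in a tree are unique, so this walk is our sequence. The claim follows, and by symmetry also $A_{j+1}\cap B_j\neq\emptyset$.

By Lemma \ref{2.3} each $F_j=A_j\cap B_j$ is now a black cell. By the minimality of $r$ it is a quadrilateral for $0<j<r$. Each of $A_j,A_{j+1}$ meets each of $B_j,B_{j+1}$. So the chord between $A_j,A_{j+1}$ crosses the chord between $B_j,B_{j+1}$, at a common vertex $z_j$ of $F_j$ and $F_{j+1}$. For $0<j<r$ the vertices $z_{j-1}$ and $z_j$ lie on no common chord, so they are opposite in $F_j$.

Near each $z_j$ twist the two chords so that they cross three times and enclose two white bigons. Each bigon has one side on $F_j$ and one on $F_{j+1}$. Every $F_j$ now has some number $2q\geq8$ of sides. Number them cyclically so that sides $1$ and $2q$ are new. For $0<j<r$ we have $2q=8$, and the other new sides are 4 and 5. Choose in each $F_j$ a dissection containing the diagonals $\{1,4\}$ and $\{2q-3,2q\}$, and dissect the other black cells arbitrarily. By Lemma \ref{4.1} this filling is taut. It has $\Phi(S,T)+2r$ crossings, so the intersection is not equidimensional, a contradiction.
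\end{proof}

The intersection is irreducible exactly when it is equidimensional and has one component of maximal dimension. The product in Theorem \ref{1.4}(ii) equals 1 exactly when all $m_F=2$, and (E2) is then vacuous. This completes the proof of Theorem \ref{1.4}.

\section{Intersections and the inverse Temperley--Lieb Gram matrix}

\subsection{}\label{6.1}
Let $V_{n,k}$ be the $\mathbb Q(\delta)$-space with basis $\bT_{(n-k,k)^*}$ and bilinear form $G$. In this section we allow $k=0$. Since $\delta^{-k}G$ tends to the identity as $\delta\to\infty$, the inverse $W=G^{-1}$ exists. The dual basis is $T^\vee=\sum_SW(S,T)S$.

Let $k\geq1$ and choose an arc $(i,i+1)$ of $\sigma_S$. For a pattern containing this arc, a superscript $-$ denotes the deletion of the arc and its end points. The gap $i$ forms a face of $S$ by itself. Let $A$ be the adjacent face, with gaps $a_1=i+1,a_2,\ldots,a_q=i-1$ in cyclic order.

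For $1\leq j<q$ take the chord of $A$ between $a_j$ and $a_{j+1}$ together with the chord $(i,i+1)$. Reconnect their four ends in the other noncrossing way, and call the resulting matching $S_j$. It joins no two of the points $n+1,\ldots,2N$, so it again comes from a tableau in $\bT_{(n-k,k)^*}$.

\begin{lem}
One has
$$\delta W(S,T)+\sum_{j=1}^{q-1}W(S_j,T)=\begin{cases}W(S^-,T^-)&\text{if }(i,i+1)\in\sigma_T,\\0&\text{otherwise.}\end{cases}$$
\end{lem}
\begin{proof}
Let $\iota:V_{n-2,k-1}\to V_{n,k}$ insert the arc $(i,i+1)$. Its adjoint $\varepsilon$ joins the points $i,i+1$ on the other side of the line. Here a closed loop counts as $\delta$, and the result is 0 if both points are fixed. By adjointness $\varepsilon T^\vee$ equals $(T^-)^\vee$ if $(i,i+1)\in\sigma_T$, and equals 0 otherwise.

We have $\varepsilon S=\delta S^-$. Any other basis element sent to a nonzero multiple of $S^-$ arises from $S$ by reconnecting $(i,i+1)$ with one other chord. To avoid crossings that chord must border $A$. So these elements are the $S_j$, and $\varepsilon S_j=S^-$. It remains to take the coefficient of $S^-$ in $\varepsilon T^\vee$.
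\end{proof}

\subsection{}\label{6.2}
Root $\Tr_T$ at the face $B$ containing the gap $i$. The depth of a gap is the distance from its face to $B$. Let $e_j$ be the least depth among the gaps $a_j,a_j+1,\ldots,a_{j+1}$.

\begin{lem}
{\rm(i)} $\Phi(S_j,T)=\Phi(S,T)-1+2\lceil e_j/2\rceil$.

{\rm(ii)} If $(i,i+1)\notin\sigma_T$, then $\sum_{j:\,e_j=0}\mu(S_j,T)=\mu(S,T)$.

{\rm(iii)} If $(i,i+1)\in\sigma_T$, then all $e_j>0$, and $\Phi,\mu$ take the same values at $(S^-,T^-)$ as at $(S,T)$.
\end{lem}
\begin{proof}
(i) Let $D$ be the face of $S$ behind the $j$-th chord. Its first gap is $a_j+1$ and its last is $a_{j+1}-1$. Passing to $S_j$ replaces the faces $A,\{i\},D$ by
$$A'=\{a_1,\ldots,a_j\},\qquad A''=\{a_{j+1},\ldots,a_q\},\qquad D\cup\{i\}.$$
For a face $X$ let $\nu(X)$ be the number of vertices of $Y(X)$ having the parity of $X$. By Lemma \ref{2.3}, $w$ is the sum of $\nu(X)$ over all faces.

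Going around the circle from the gap $i$ traverses $\Tr_T$ depth first. So the last common ancestor of the faces of two gaps has the least depth attained between these gaps.

Each of $A,A',A''$ contains a gap of depth 1. So adding the gap $i$ to one of them adds at most the root to its subtree. The trees $Y(A'\cup\{i\})$ and $Y(A''\cup\{i\})$ have union $Y(A\cup\{i\})$, and they meet in a path of length $e_j$ from the root. Counting vertices of odd depth gives
$$\nu(A')+\nu(A'')-\nu(A)=\lceil e_j/2\rceil .$$

Let $e'$ be the least depth among $a_j+1,\ldots,a_{j+1}-1$. It is the distance from $B$ to $Y(D)$. Counting vertices of even depth gives $\nu(D\cup\{i\})-\nu(D)=\lceil e'/2\rceil$. Either $e'=e_j$, or $e'=e_j+1$ and $e_j$ is the depth of $a_j$ or $a_{j+1}$, which is odd. So $\lceil e'/2\rceil=\lceil e_j/2\rceil$. Since $\nu(\{i\})=1$, we get (i).

(ii) Let $m$ be the number of branches at $B$ containing gaps of $A$. The gaps $i+1$ and $i-1$ lie in different branches, so $m\geq2$. One has $e_j=0$ exactly when $a_j$ and $a_{j+1}$ lie in different branches. This happens for $m-1$ values of $j$.

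For the $u$-th such value, $A'$ occupies $u$ branches, $A''$ occupies the other $m-u$, and $Y(D\cup\{i\})=Y(D)$. By Lemma \ref{2.3}(ii), the only change in $\mu$ is that the factor $\Cat_{m-1}$ is replaced by $\Cat_{u-1}\Cat_{m-u-1}$. So (ii) is the Catalan recursion.

(iii) In this case $i$ is the only gap of depth 0. Deleting a common chord does not change the black cells.
\end{proof}

\subsection{}\label{6.3}
We can now finish the computation.

\begin{proof}[Proof of Theorem \ref{1.5}]
Put $Z(S,T)=(-1)^{\Phi(S,T)}\delta^{k+\Phi(S,T)}W(S,T)$ and $E=Z-\mu$. We show that $E=O(\delta^{-2})$ by induction on $k$. For $k=0$ we have $E=0$. For $k\geq1$, Lemmas \ref{6.1} and \ref{6.2} give
$$Z(S,T)=\sum_j\delta^{-2\lceil e_j/2\rceil}Z(S_j,T)+Z(S^-,T^-),$$
where the last term is present only if $(i,i+1)\in\sigma_T$. By Lemma \ref{6.2}(ii),(iii) and the induction hypothesis,
$$E(S,T)=\sum_j\delta^{-2\lceil e_j/2\rceil}E(S_j,T)+O(\delta^{-2}).$$

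Fix $T$, and suppose that the largest degree $d$ of the functions $E(S,T)$ exceeds $-2$. Among the $S$ attaining it choose one with least $\Phi(S,T)$. A term with $e_j=0$ has $\Phi(S_j,T)<\Phi(S,T)$, so its degree is less than $d$. A term with $e_j>0$ has degree at most $d-2$. So the right side has degree less than $d$, a contradiction.

This proves the expansion. The statement about the codimension follows from Theorem \ref{1.4}(i).
\end{proof}

\bigskip
\centerline{INDEX OF NOTATION}
\medskip
\begin{center}
\begin{tabular}{ll}
\ref{1.1}&$\F_T,\ \bT_{(n-k,k)^*},\ \bS_n^2(k),\ \sigma_T,\ M_{S,T},\ G$\\
\ref{1.3}&$N,\ \ov\sigma,\ \Tr_S,\ d_S,\ m_F,\ w,\ \Phi,\ H$, (E1), (E2), gap, face, cell\\
\ref{1.5}&$\Cat_j,\ \mu$\\
\ref{2.1}--\ref{2.3}&$R_\sigma,\ \preceq,\ c(\sigma),\ f(\sigma),\ d_\sigma,\ Y(X)$\\
\ref{3.1}&$d_\Gamma$, diagram, region, state, $S$-labelling\\
\ref{3.2}&$\sigma_\Gamma$, taut, $S$-corner, $S$-sector, label\\
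\ref{4.1}, \ref{4.2}&overlay, filling, split region\\
\ref{6.1}, \ref{6.2}&$W,\ S^-,\ S_j,\ e_j$
\end{tabular}
\end{center}

\end{document}
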